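\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\U}{\mathfrak A}
\newcommand{\Nu}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantitative coincidence of bounded and nuclear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B28, 46B06, 46B07, 47L20}
\keywords{Nuclear operators, Projective and injective tensor norms, Random normed spaces, Weak distance}

\begin{abstract}
We study how small the gap between the nuclear and the uniform norm can be for operators between two $n$-dimensional spaces. This is also the gap between the projective and the injective tensor norm. The classical examples give the order $\sqrt n$, and it was an open problem whether a smaller power can occur. We show that it can: up to logarithmic factors, the least gap lies between $n^{3/10}$ and $n^{3/8}$. When one of the two spaces is infinite dimensional, it lies between $n^{1/6}$ and $n^{1/4}$. As an application, the weak distance between two $n$-dimensional spaces can be as large as $n^{5/8}$, up to a logarithmic factor.
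\end{abstract}

\maketitle

\section*{Introduction}

A coincidence theorem says that two ideals of operators agree on given Banach spaces. Galicer and Villafa\~ne \cite{GV}, building on work of Lewis \cite{Lew}, gave conditions under which an ideal $\U$ of multilinear operators agrees with its minimal kernel $\U^{min}$. The strongest coincidence of this kind is that of the bounded with the nuclear mappings, since it forces all ideals to agree with each other and with their minimal kernels. Behind it lies the equivalence of the injective and projective tensor norms $\eps$ and $\pi$. Grothendieck \cite{Gro} conjectured that these norms are never equivalent on the tensor product of two infinite dimensional spaces, and Pisier \cite{Pis83} found a counterexample.

If $E$ is finite dimensional, the coincidence is automatic and the whole question is the size of the constant
\[
\rho(E,F)=\sup\{\|T\|_{\Nu}:\ T:E\to F,\ \|T\|\le 1\}.
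\]
This is the norm of the identity $E'\otimes_\eps F\to E'\otimes_\pi F$. The quantitative form of Grothendieck's problem asks for the growth of
\[
r(n,m)=\inf\{\rho(E,F):\ \dim E=n,\ \dim F=m\},\qquad n\le m\le\infty .
\]

The closest earlier work is that of Aubrun, Lami, Palazuelos, Szarek and Winter \cite{ALPSW}. Up to logarithmic factors, they proved that $r(n,n)\ge n^{1/6}$, that $r(n,m)\ge n^{1/8}$, and that $\rho(E',E)\ge\sqrt n$ for every $n$-dimensional $E$. The pair formed by $\ell_1^n$ and $\ell_2^n$ shows that $r(n,n)$ is at most of order $\sqrt n$. They left open whether $1/2$ is the true exponent.

We show that it is not, and we improve both lower bounds. Write $A\lesssim B$ if $A\le C(\log n)^CB$ for an absolute constant $C$. Theorems \ref{upper}, \ref{lower} and \ref{infinite} give
\[
n^{3/10}\lesssim r(n,n)\lesssim n^{3/8},\qquad\quad n^{1/6}\lesssim r(n,\infty)\lesssim n^{1/4}.
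\]
In particular, the two problems have different exponents. We do not determine either exponent exactly.

The first upper bound also concerns the weak distance introduced by Tomczak-Jaegermann \cite{TJ84}. Rudelson \cite{Rud} proved that it is at most $n^{13/14}$, up to logarithmic factors, for any two $n$-dimensional spaces. To our knowledge, no example with an exponent larger than $1/2$ was known. Corollary \ref{weak} gives the exponent $5/8$.

In our main example, $E$ is a random polytope in the style of Gluskin \cite{Glu}. The unit ball of $F$ is spanned by a Euclidean ball and by many random vertices. The new point is that each vertex has an additional component in a block of dimension about $\sqrt n$. By a sparse recovery estimate of the kind used in \cite{CRT}, this small block prevents a contraction on $E$ from making use of more than about $\sqrt n$ vertices. The Euclidean ball then limits the contribution of these vertices to the nuclear norm.

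The lower bounds start from the scheme of \cite{ALPSW}, which goes back to \cite{Rud,ST}. We add a sampling argument related to \cite{Tal} and a blocking argument in the spirit of \cite{MP}. The infinite dimensional example is a variant of Pisier's construction \cite{Pis83}.

The paper has five sections. Section \ref{prel} fixes notation and lists the results that we quote. Section \ref{main} contains the main example, and Section \ref{low} the lower bounds. Section \ref{inf} treats the infinite dimensional case, and Section \ref{app} gives the applications.

\section{Preliminaries}\label{prel}

All spaces are real, and $n$ is a sufficiently large integer. We write $E'$ for the dual of $E$, $B_E$ for its unit ball and $u'$ for the adjoint of an operator $u$. The Euclidean norm is $|\cdot|$, the Hilbert--Schmidt norm is $\|\cdot\|_{HS}$, and $h\otimes x$ is the operator $z\mapsto\langle h,z\rangle x$. The letter $g$ denotes a standard Gaussian vector. For $u:\ell_2^k\to E$ we put $\ell(u)=(\Ex\|ug\|^2)^{1/2}$. Then
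\[
\|u\|\le\ell(u)\le\sqrt{\operatorname{rank}u}\,\|u\|,
\]
and $\ell$ does not increase under restriction to a subspace. The cotype $2$ constant of $E$ is $C_2(E)$.

For finite dimensional $E$, trace duality gives
\begin{equation}\label{trace}
\rho(E,F)=\sup\{\tr(ST):\ \|T:E\to F\|\le1,\ \|S:F\to E\|\le1\}.
\end{equation}
If $F$ is also finite dimensional, it follows that $\rho(E,F)=\rho(F,E)=\rho(E',F')$.

We use the following results. The letters $C$, $C_0$ and $c$ denote positive absolute constants.

\begin{itemize}
\item[(F1)] If $\dim Z=D$, the Gaussian and the Rademacher projections onto the terms of first order have norm at most $C\log(D+1)$ on $L_2(Z)$ \cite[Chapter 2]{Pis89}.
\item[(F2)] If $\dim E=n$, there is an isomorphism $u:\ell_2^n\to E$ with $\ell(u)=\ell((u^{-1})')\le C\sqrt{n\log n}$ \cite[Chapter 3]{Pis89}.
\item[(F3)] (Chevet's inequality \cite[Section 43]{TJ89}.) Let $u:\ell_2^d\to F$ and $v:\ell_2^k\to E'$, and let $G$ be a $d\times k$ standard Gaussian matrix. Then $\Ex\|uGv'\|\le C(\|u\|\ell(v)+\|v\|\ell(u))$.
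\item[(F4)] (Dvoretzky--Rogers lemma \cite[Chapter 1]{DJT}.) If $\dim Z\ge 2k$, there are $z_1,\dots,z_k\in Z$ with $\|z_i\|\ge1/2$ and $\|\sum c_iz_i\|\le|c|$ for all $c\in\R^k$.
\item[(F5)] (Pisier's factorization theorem \cite[Theorem 4.1]{Pis86}.) A finite rank operator $S:F\to E$ factors through a Hilbert space with constant at most $C\,(C_2(F')C_2(E))^{3/2}\|S\|$.
\item[(F6)] (Restricted isometries \cite{BDDW}.) Let $N=n^3$, $s\ge 1$ and $d\ge C_0s\log n$. Let $z_1,\dots,z_N$ be independent copies of $g/\sqrt d\in\R^d$. With probability at least $1-Ce^{-cd}$, we have $\frac12|c|\le|\sum c_jz_j|\le2|c|$ for every $c\in\R^N$ with at most $2s$ nonzero entries.
\end{itemize}

We also use the Khintchine and Kahane inequalities between $L_1$ and $L_2$ with constant $\sqrt2$ \cite{LO}. For symmetrization, the contraction principle and Gaussian moment comparison we refer to \cite{LT}.

\section{Coincidence on spaces of the same dimension}\label{main}

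The following is our main result.

\begin{theorem}\label{upper}
There are $n$-dimensional spaces $E$ and $F$ such that $\|T\|_{\Nu}\lesssim n^{3/8}\|T\|$ for every operator $T:E\to F$.
\end{theorem}

Four lemmas prepare the proof. From now on $N=n^3$. For $c\in\R^N$ and a set of indices $I$, we write $c_I$ for the restriction of $c$ to $I$.

\begin{lemma}\label{sparse}
Suppose that $z_1,\dots,z_N$ satisfy the conclusion of {\rm(F6)}. Then $|z_j|\le2$ for all $j$. Moreover, for every $c\in\R^N$ and every set $I$ with $\#I\le s$,
\begin{align}
\Big|\sum c_jz_j\Big|&\le 2|c|+2\|c\|_1/\sqrt s,\label{R1}\\
|c|&\le 2\Big|\sum c_jz_j\Big|+5\|c_{I^c}\|_1/\sqrt s.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Split $c_{I^c}$ into blocks $c^1,c^2,\dots$ of $s$ entries, in order of decreasing modulus. Then $|c^{k+1}|\le\|c^k\|_1/\sqrt s$, so
\[
\sum_{k\ge2}|c^k|\le\|c_{I^c}\|_1/\sqrt s .
\]
Apply (F6) to $c_I+c^1$ and to each $c^k$ with $k\ge2$. The triangle inequality gives \eqref{R2} and, when $I=\emptyset$, also \eqref{R1}.
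\end{proof}

The next lemma says that $N$ random vectors are enough to test all the operators with values in a fixed space.

\begin{lemma}\label{test}
Let $Z$ be an $n$-dimensional normed space, and let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\R^n$. With probability $1-o(1)$, uniformly in $Z$, every $u:\ell_2^n\to Z$ satisfies $\ell(u)\le4\max_j\|ug_j\|$.
\end{lemma}

\begin{proof}
If $\ell(u)=1$, the Paley--Zygmund inequality and the comparison of Gaussian moments give $\mathbb P(\|ug\|\ge1/2)\ge c$. The unit sphere of the norm $\ell$ has a $(8\sqrt n)^{-1}$-net with at most $(17\sqrt n)^{n^2}$ points. Hence, outside an event of probability $(17\sqrt n)^{n^2}(1-c)^N=o(1)$, each point $u$ of the net satisfies $\max_j\|ug_j\|\ge1/2$. Also $\max_j|g_j|\le2\sqrt n$ with probability $1-o(1)$. Since $\|\cdot\|\le\ell(\cdot)$, we get $\max_j\|ug_j\|\ge1/4$ on the whole sphere.
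\end{proof}

\begin{lemma}\label{lift}
Let $Z$ be an $n$-dimensional space whose unit ball is the absolutely convex hull of $z_1,\dots,z_N$ and of the Euclidean ball of a subspace $H$ (possibly $H=\{0\}$). Every $u:\ell_2^k\to Z$ can be written as
\[
u=\sum_j h_j\otimes z_j+u_0,\qquad \sum_j|h_j|\lesssim\ell(u),
\]
where $u_0$ takes values in $H$.
\end{lemma}

\begin{proof}
There is a natural metric surjection $Q:\ell_1^N\oplus_1H\to Z$. Choose a measurable $\Psi$ with $Q\Psi(g)=ug$ and $\|\Psi(g)\|\le2\|ug\|$. The first order part of $\Psi$ has the form $\widehat ug$, where $\widehat u$ is linear and $Q\widehat u=u$. By (F1), $\ell(\widehat u)\lesssim\ell(u)$. Write the $\ell_1^N$-component of $\widehat u$ as $(\langle h_j,\cdot\rangle)_j$. Then
\[
\sqrt{2/\pi}\sum_j|h_j|=\Ex\sum_j|\langle h_j,g\rangle|\le\ell(\widehat u).\qedhere
\]
\end{proof}

\begin{lemma}\label{polytope}
Let $E$ be $\R^n$ with unit ball the absolutely convex hull of vectors $x_1,\dots,x_N$ such that $|x_j|\le2$. Then $C_2(E)\lesssim1$. Moreover, for all $u:\ell_2^k\to E$ and $A:E\to\ell_2^k$,
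\[
|\tr(uA)|\lesssim\ell(u)\|A\|,\qquad \|u\|_{HS}\lesssim\|u:\ell_2^k\to E\| .
\]
\end{lemma}

\begin{proof}
By (F1), Rademacher sums in $E$ lift to $\ell_1^N$ with a logarithmic loss, as in the previous proof. Since $\ell_1$ has cotype $2$, we get $C_2(E)\lesssim1$. With the representation of Lemma \ref{lift}, $\tr(uA)=\sum_j\langle h_j,Ax_j\rangle$, which gives the first inequality. For the second,
\[
\|u\|_{HS}^2=\Ex|u'g|^2\le\|u\|^2\,\Ex\max_j\langle g,x_j\rangle^2\lesssim\|u\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put
\[
a=n^{1/8},\quad s=\lceil\sqrt n\,\rceil,\quad m=\lceil C_0s\log n\rceil,\quad d=n-m,\quad s_0=\lfloor n/(C_0\log n)\rfloor .
\]
For $1\le j,l\le N$, choose independent random vectors $x_j\in\R^n$, $p_l\in\R^d$ and $q_l\in\R^m$. They are distributed as $g/\sqrt n$, $g/\sqrt d$ and $g/\sqrt m$, respectively. Define $E=\R^n$ and $F=\R^d\oplus\R^m$ by
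\[
B_E=\operatorname{absconv}\{x_j\},\qquad
B_F=\operatorname{absconv}\Big(\{(p_l,q_l)\}\cup\{(b,0):|b|\le1/a\}\Big).
\]

With probability $1-o(1)$, Lemma \ref{sparse} applies to $(x_j)$ with parameter $s_0$, and to $(p_l)$ and $(q_l)$ with parameter $s$. The $x_j$ are independent of $F$, and the $(p_l,q_l)$ are independent of $E$. So, with probability $1-o(1)$, the conclusion of Lemma \ref{test} holds for the Gaussian vectors $\sqrt n\,x_j$ with $Z=F$. It also holds for the Gaussian vectors $(\sqrt d\,p_l,\sqrt m\,q_l)$ with $Z=E$. Fix a choice with all these properties.

Let $T=(T_1,T_2):E\to F$ and $S=(S_1,S_2):F\to E$ be contractions, written in the blocks $\R^d$ and $\R^m$. By \eqref{trace}, we have to estimate
\[
\tr(ST)=\tr(S_1T_1)+\tr(S_2T_2).
\]
Lemma \ref{test} gives
\begin{equation}\label{ells}
\ell(T)\le4\sqrt n,\qquad \ell(S_1)\le4\sqrt n,\qquad \ell(S_2)\le4\sqrt m .
\end{equation}
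The definition of $B_F$ gives
\begin{equation}\label{norms}
\|S_1:\ell_2^d\to E\|\le a,\qquad \|T_1:E\to\ell_2^d\|\le2,\qquad\|T_2:E\to\ell_2^m\|\le2 .
\end{equation}
By Lemma \ref{polytope}, we already have $|\tr(S_2T_2)|\lesssim\sqrt m\lesssim n^{1/4}$.

\smallskip
\emph{Step 1: the small block.} By Lemma \ref{lift} and \eqref{ells},
\[
T_2=\sum_l w_l\otimes q_l,\qquad\sum_l|w_l|\lesssim\sqrt n .
\]
Let $I$ consist of the indices of the $s$ largest $|w_l|$, and put $R=\sum_{l\notin I}w_l\otimes q_l$. For $l\notin I$ we have $|w_l|\lesssim\sqrt n/s\le1$, so $\sum_{l\notin I}|w_l|^2\lesssim\sqrt n$. Apply \eqref{R1} to the coefficients $(\langle w_l,g\rangle)_{l\notin I}$ and take $L_2$-norms. This gives
\begin{equation}\label{RHS}
\|R\|_{HS}\le2\Big(\sum_{l\notin I}|w_l|^2\Big)^{1/2}+\frac2{\sqrt s}\sum_{l}|w_l|\lesssim n^{1/4}.
\end{equation}

\smallskip
\emph{Step 2: the small block controls the large one.} Let $P$ be the orthogonal projection of $\R^d$ onto $\{p_l:l\in I\}^\perp$. We claim that
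\begin{equation}\label{key}
|PT_1x|\le4|Rx|+13/a\qquad(x\in B_E).
\end{equation}
Since $Tx\in B_F$, there are $c\in\R^N$ and $b\in\R^d$ with $\|c\|_1\le1$, $|b|\le1/a$ and
\[
T_1x=\sum_l c_lp_l+b,\qquad T_2x=\sum_l c_lq_l .
\]
Put $\widetilde c_l=c_l-\langle w_l,x\rangle$ for $l\in I$, and $\widetilde c_l=c_l$ otherwise. Then $\sum\widetilde c_lq_l=Rx$, and \eqref{R2} yields
\[
|c_{I^c}|\le|\widetilde c|\le2|Rx|+5/\sqrt s .
\]
Now \eqref{R1}, applied to the vectors $p_l$, gives
\[
|PT_1x|\le\Big|\sum_{l\notin I}c_lp_l\Big|+\frac1a\le4|Rx|+\frac{12}{\sqrt s}+\frac1a .
\]
Since $\sqrt s\ge a$, this proves \eqref{key}.

\smallskip
\emph{Step 3: the trace.} The operator $S_1(1-P)$ has rank at most $s$, so $\ell(S_1(1-P))\le a\sqrt s$. By Lemma \ref{polytope} and \eqref{norms},
\[
|\tr(S_1(1-P)T_1)|\lesssim a\sqrt s\lesssim n^{3/8}.
\]
It remains to bound $\tr(S_1PT_1)$. By Lemma \ref{lift},
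\[
S_1=\sum_jh_j\otimes x_j,\qquad\sum_j|h_j|\lesssim\sqrt n .
\]
Lemma \ref{polytope} and \eqref{norms} give $\|S_1\|_{HS}\lesssim a$. Apply \eqref{R2}, with the empty set, to the vectors $x_j$ and the coefficients $\langle h_j,g\rangle$. Taking $L_2$-norms,
\[
\Big(\sum_j|h_j|^2\Big)^{1/2}\le2\|S_1\|_{HS}+\frac5{\sqrt{s_0}}\sum_j|h_j|\lesssim a .
\]
Hence, by \eqref{R1}, every $z\in\R^n$ satisfies
\[
\sum_j|h_j|\,|\langle z,x_j\rangle|=\max_\pm\Big\langle z,\sum_j\pm|h_j|x_j\Big\rangle\lesssim a|z| .
\]
Take $z=R'g$ and average. By \eqref{RHS}, we obtain
\[
\sum_j|h_j|\,|Rx_j|\lesssim a\|R\|_{HS}\lesssim an^{1/4}.
\]
Finally, \eqref{key} gives
\[
|\tr(S_1PT_1)|\le\sum_j|h_j|\,|PT_1x_j|\lesssim an^{1/4}+\frac{\sqrt n}a=2n^{3/8}.\qedhere
\]
\end{proof}

\section{Obstructions to coincidence}\label{low}

\begin{theorem}\label{lower}
Let $E$ be an $n$-dimensional space.
\begin{itemize}
\item[(1)] If $\dim F=n$, then $\rho(E,F)\gtrsim n^{3/10}$.
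\item[(2)] If $n\le\dim F\le\infty$, then $\rho(E,F)\gtrsim n^{1/6}$.
\end{itemize}
\end{theorem}

The proof uses the parameter
\[
\lambda_k(Z)=\sup\Big\{\sum_{i=1}^k\|z_i\|:\ z_i\in Z,\ \max_\pm\Big\|\sum_{i=1}^k\pm z_i\Big\|\le1\Big\}.
\]
By (F4),
\begin{equation}\label{DR}
\lambda_k(Z)\ge c\sqrt k\qquad\text{whenever }k\le\dim Z .
\end{equation}

\begin{lemma}\label{match}
For every $k$, the quantity $k\,\rho(E,F)$ is at least $\lambda_k(E')\lambda_k(F')$ and at least $\lambda_k(E)\lambda_k(F)$.
\end{lemma}

\begin{proof}
Take $f_i\in E'$ and $\varphi_i\in F'$ admissible in the definition of $\lambda_k$. Take unit vectors $x_i$ and $y_i$ that almost norm them. For signs $\eps_i$ and a permutation $\sigma$, the operators
\[
T=\sum_i\eps_i\,f_i\otimes y_{\sigma(i)},\qquad S=\sum_i\eps_i\,\varphi_{\sigma(i)}\otimes x_i
\]
are contractions. The average of $\tr(ST)$ over $\eps$ and $\sigma$ equals
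\[
\frac1k\Big(\sum_if_i(x_i)\Big)\Big(\sum_i\varphi_i(y_i)\Big).
\]
This proves the first bound. For the second, use the same formulas with $(x_i)$ and $(y_i)$ admissible, and with $f_i$ and $\varphi_i$ norming functionals.
\end{proof}

For a random vector $f$ in a finite dimensional space $Z$, put
\[
\sigma(f)=\sup_{x\in B_{Z'}}(\Ex\langle f,x\rangle^2)^{1/2}.
\]

\begin{lemma}\label{sample}
Let $f$ be a bounded symmetric random vector in $Z$, with independent copies $f_i$. Then
\[
k\,\Ex\|f\|\le\lambda_k(Z)\big(k\,\sigma(f)+4\,\Ex\|f_1+\dots+f_k\|\big).
\]
\end{lemma}

\begin{proof}
By the definition of $\lambda_k$, we have $\sum_i\|f_i\|\le\lambda_k(Z)\sup_{x\in B_{Z'}}\sum_i|\langle f_i,x\rangle|$. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\[
\Ex\sup_x\sum_i|\langle f_i,x\rangle|\le k\sup_x\Ex|\langle f,x\rangle|+4\,\Ex\Big\|\sum_if_i\Big\|.\qedhere
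\]
\end{proof}

The next proposition attaches two numbers to each space. Small values favour Gaussian operators, and large values favour the operators of Lemma \ref{match}.

\begin{proposition}\label{structure}
Let $\dim E=n$. There are an integer $d\gtrsim n$, operators $u:\ell_2^d\to E$ and $v:\ell_2^d\to E'$, and numbers $a,b\ge1$ with the following properties.
\begin{itemize}
\item[(i)] We have $v'u=Id$, $\ \ell(u),\ell(v)\lesssim\sqrt n$, $\ \|v\|\le a$, $\ \|u\|\le b$ and $ab\lesssim\sqrt n$.
\item[(ii)] For $\sqrt n\le k\le n$,
\[
\lambda_k(E')\gtrsim\min\{\sqrt n,\ ka/\sqrt n\},\qquad
\lambda_k(E')^2\gtrsim k\min\{a,\ \sqrt{n/k}\}.
\]
The same holds for $\lambda_k(E)$, with $b$ in place of $a$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $u_0$ as in (F2) and put $v_0=(u_0^{-1})'$. By John's theorem, there is $w:\ell_2^n\to E$ with $\|w\|\|w^{-1}\|\le\sqrt n$. After composing $w$ with an orthogonal map, we may assume that $w=u_0D$ with $D$ positive definite. We have
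\[
\|D\|\|D^{-1}\|\le\sqrt n\,\|u_0\|\|v_0\|\le n^2 .
\]
So there is a $D$-invariant subspace $H_1$, of dimension $d_1\gtrsim n$, on which the eigenvalues of $D$ vary by a factor of at most $2$. Since $u_0=wD^{-1}$ and $v_0=(w^{-1})'D$,
\begin{equation}\label{john}
\|u_0|_{H_1}\|\,\|v_0|_{H_1}\|\le2\sqrt n .
\end{equation}

Choose an orthonormal basis $(h_i)$ of $H_1$ greedily, so that $\alpha_i=\|v_0h_i\|$ is the norm of $v_0$ on $H_1\cap\{h_1,\dots,h_{i-1}\}^\perp$. The sequence $(\alpha_i)$ is nonincreasing and $\alpha_1\le n$. Put $q=\lfloor d_1/(4\log_2n+8)\rfloor$, so that $q\gtrsim n$. Among the indices $i=1+tq$ with $0\le t\le\lceil\log_2n\rceil$, there is one for which
\[
\alpha_i\le1\qquad\text{or}\qquad\alpha_{i+q}\ge\alpha_i/2 .
\]
Put $a=\max\{1,\alpha_i\}$. Then $v_0$ has norm at most $a$ on a subspace of $H_1$ of codimension at most $d_1/4$. Define $b$ from $u_0$ in the same way. Let $u$ and $v$ be the restrictions of $u_0$ and $v_0$ to the intersection of the two subspaces. Property (i) follows from \eqref{john} and from $\|u_0\|,\|v_0\|\lesssim\sqrt n$.

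We prove (ii) for $E'$; the proof for $E$ is identical. If $a=1$, both inequalities follow from \eqref{DR}. Otherwise let $f=\pm v_0h_j/a$, with a random sign and with $j$ uniform in $[i,i+q)$. Then
\[
\|f\|\ge1/2,\qquad\sigma(f)\le q^{-1/2}\lesssim n^{-1/2}.
\]
Put $\phi(t)=\Ex\|f_1+\dots+f_t\|$. We can write $f_1+\dots+f_t=a^{-1}\sum_j\xi_jv_0h_j$, where the law of $(\xi_j)$ is invariant under changes of signs. Bernstein's inequality gives $\Ex\max_j|\xi_j|\lesssim1+\sqrt{t/q}$. By the contraction principle and the comparison of Rademacher with Gaussian sums,
\begin{equation}\label{phi}
\phi(t)\lesssim a^{-1}\big(1+\sqrt{t/q}\big)\,\ell(v_0)\lesssim(\sqrt n+\sqrt t)/a .
\end{equation}

Lemma \ref{sample}, applied to $f$, gives
\begin{equation}\label{first}
\lambda_k(E')\gtrsim\min\{\sqrt n,\ k/\phi(k)\}.
\end{equation}
Together with \eqref{phi}, this is the first inequality in (ii).

Now apply Lemma \ref{sample} to the vector $f_1+\dots+f_k$, whose weak variance is $k\,\sigma(f)^2$. Since $k^2\ge n$, \eqref{phi} gives $\phi(k^2)\lesssim k/a$. Therefore
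\[
k\,\phi(k)\lesssim\lambda_k(E')\big(k\sqrt{k/n}+k/a\big),
\]
that is,
\[
\lambda_k(E')\gtrsim\phi(k)\min\{a,\sqrt{n/k}\}.
\]
If the minimum in \eqref{first} is $k/\phi(k)$, multiplying the two estimates gives the second inequality in (ii). If the minimum is $\sqrt n$, that inequality holds because $n\ge k\sqrt{n/k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(1) Apply Proposition \ref{structure} to $E$ and to $F$, and mark the resulting objects with subscripts. By restriction, we may assume that the two values of $d$ agree. For a $d\times d$ Gaussian matrix $G$, put
\[
T=u_FGv_E',\qquad S=u_EG'v_F' .
\]
Then $\tr(ST)=\|G\|_{HS}^2$. By (F3) and Markov's inequality, there is a $G$ for which
\[
\tr(ST)\ge d^2/2,\qquad\|T\|\lesssim\sqrt n\,(a_E+b_F),\qquad\|S\|\lesssim\sqrt n\,(a_F+b_E).
\]
Since $a_Eb_E$ and $a_Fb_F$ are $\lesssim\sqrt n$, it follows that
\[
\rho(E,F)\gtrsim\frac n{\sqrt n+a_Ea_F+b_Eb_F}.
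\]
This suffices unless $a_Ea_F$ or $b_Eb_F$ exceeds $n^{7/10}$. By duality and symmetry, we may assume that $a_Ea_F\ge n^{7/10}$ and $a_E\ge a_F$.

Take $k=\lceil\max\{\sqrt n,\,n/a_E\}\rceil$. Then $n/a_E\le k\lesssim n/a_E$, and (ii) gives $\lambda_k(E')\gtrsim\sqrt n$. By Lemma \ref{match},
\[
\rho(E,F)\gtrsim a_E\,\lambda_k(F')/\sqrt n .
\]
The two estimates in (ii) for $F'$ now give
\[
\rho(E,F)\gtrsim a_F\qquad\text{and}\qquad\rho(E,F)\gtrsim\min\{\sqrt{a_Ea_F},\ a_E^{3/4}\}.
\]
If $a_F\ge n^{3/10}$, use the first bound. Otherwise $a_E\ge n^{2/5}$, and the second bound is at least $n^{3/10}$.

\smallskip
(2) Apply Proposition \ref{structure} to $E$ only, and take $k=\lceil\max\{\sqrt n,\,n/a\}\rceil$. Lemma \ref{match} and \eqref{DR} give $\rho(E,F)\gtrsim\sqrt{n/k}\gtrsim\sqrt a$. In the same way, $\rho(E,F)\gtrsim\sqrt b$. So we may assume that $a,b\le n^{1/3}$.

Let now $k=\lfloor n^{1/3}\rfloor$. By (F3), there is a $d\times k$ matrix $G$ with
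\[
\|uG\|,\ \|vG\|\lesssim\sqrt n,\qquad\|G\|_{HS}^2\ge kd/2 .
\]
Choose $\varphi_1,\dots,\varphi_k\in F'$ as in (F4), and $y_i\in B_F$ with $\varphi_i(y_i)\ge1/3$. For signs $\eps_i$, put
\[
T=\sum_i\eps_i\,(vGe_i)\otimes y_i,\qquad S=\sum_i\eps_i\,\varphi_i\otimes uGe_i .
\]
Then $\|T\|\lesssim\sqrt{kn}$ and $\|S\|\lesssim\sqrt n$. The average of $\tr(ST)$ over the signs is $\sum_i|Ge_i|^2\varphi_i(y_i)\gtrsim kn$. Hence $\rho(E,F)\gtrsim\sqrt k\gtrsim n^{1/6}$.
\end{proof}

\section{Coincidence with an infinite dimensional space}\label{inf}

\begin{theorem}\label{infinite}
There is a separable infinite dimensional Banach space $F$ such that, for every $n$, some $n$-dimensional space $E$ satisfies $\rho(E,F)\lesssim n^{1/4}$.
\end{theorem}

We first build $F$. Let $D_k=\{-1,1\}^k$, with the uniform probability and the coordinate functions $r_1,\dots,r_k$. Let $(k_i)$ be a sequence in which every positive integer appears infinitely often. Put
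\[
Z=\Big(\sum_iL_1(D_{k_i})\Big)_{\ell_1},
\]
which is isometric to $\ell_1$. Let $\mathcal R\subset Z$ be the $\ell_1$-sum of the spans of the coordinate functions in each summand.

For each $k$, choose a dense sequence in the set of $k$-tuples $(z_t)$ in $Z$ with $\sum\|z_t\|^2\le1/2$. Assign these tuples to the summands with $k_i=k$. On each summand, define $Ur_t=z_t$. By Khintchine's inequality, this defines a contraction $U:\mathcal R\to Z$. Set
\[
\eta=1/200,\qquad F=Z/(Id-\eta U)\mathcal R,
\]
and let $Q:Z\to F$ be the quotient map. The kernel is closed because $Id-\eta U$ is bounded below on $\mathcal R$.

\begin{lemma}\label{cotype}
The space $F$ is infinite dimensional, and $F'$ has cotype $2$.
\end{lemma}

\begin{proof}
Let $1_i$ be the constant function $1$ in the $i$-th summand. For $i\ne j$, the distance from $1_i-1_j$ to $\mathcal R$ is $2$. Suppose that $\|1_i-1_j-(Id-\eta U)\zeta\|\le1$ for some $\zeta\in\mathcal R$. Then $\|\zeta\|\le4$, so $\|1_i-1_j-\zeta\|\le1+4\eta<2$, a contradiction. Thus $(Q1_i)$ is a bounded $1$-separated sequence.

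Now let $\varphi_1,\dots,\varphi_k\in F'$, and let $y_t\in F$ satisfy $\sum\|y_t\|^2\le1$. Lift the $y_t$ to $z_t\in Z$ with $\sum\|z_t\|^2\le4$. There are summands in which $(Ur_t)$ is arbitrarily close to $(z_t/3)$. In such a summand, $Qr_t=\eta QUr_t$ is arbitrarily close to $\eta y_t/3$. Moreover $r_t=\Ex_\eps\,\eps_t\delta_\eps$, where $\delta_\eps=2^k1_{\{\eps\}}$ has norm one. Hence
\[
\frac\eta3\sum_t\varphi_t(y_t)\le\Ex_\eps\Big\|\sum_t\eps_t\varphi_t\Big\| .
\]
Take the supremum over $(y_t)$.
\end{proof}

The following lifting property is the reason for this choice of $F$. The first part of its proof is Pisier's argument for lifting Rademacher sums \cite{Pis83}.

\begin{lemma}\label{lifting}
Let $\Omega$ be a finite probability space, and let $W$ be a space of functions on $\Omega$ such that $\|w\|_2\le4\|w\|_1$ for all $w\in W$. Every $\phi\in W\otimes F$ has a lifting $\psi\in W\otimes Z$ with
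\[
\|\psi\|_{L_1(\Omega;Z)}\le C\|\phi\|_{L_1(\Omega;F)} .
\]
\end{lemma}

\begin{proof}
We first show that, given $\psi\in W\otimes Z$ and $\zeta:\Omega\to\mathcal R$, there is $\theta\in W\otimes\mathcal R$ with
\begin{equation}\label{correct}
\|\psi-\theta\|_{L_1(\Omega;Z)}\le10\,\|\psi-\zeta\|_{L_1(\Omega;Z)} .
\end{equation}
It is enough to work in one summand. By Fubini's theorem, regard $\psi$ and $\zeta$ as functions from $D_k$ to $L_1(\Omega)$. Then $\psi$ takes values in $W$, and $\zeta$ is of first order. Let $q:L_1(\Omega)\to L_1(\Omega)/W$ be the quotient map. Choose an odd function $\chi:D_k\to L_1(\Omega)$ with $q\chi=q\zeta$ and $\|\chi(\eps)\|=\|q\zeta(\eps)\|$ for all $\eps$. Write $\|\cdot\|_*$ for the norm of $L_2(D_k;L_1(\Omega))$. By Kahane's inequality,
\[
\|\chi\|_*\le\sqrt2\,\|\psi-\zeta\|_{L_1}.
\]

Let $\chi_1$ be the first order part of $\chi$. Then $\chi-\chi_1$ takes values in $W$ and contains only Walsh functions of degree at least $3$. Multiplying the terms of degree $j$ by $\delta^j$, where $0<\delta<1$, is a contraction for $\|\cdot\|_*$. Since $W$ is $4$-isomorphic to a Hilbert space, it follows that
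\[
\delta\|\chi_1\|_*\le\|\chi\|_*+4\delta^3\|\chi-\chi_1\|_* .
\]
With $\delta=1/4$, this gives $\|\chi_1\|_*\le6\|\chi\|_*$. The function $\theta=\zeta-\chi_1$ is of first order, takes values in $W$, and satisfies \eqref{correct}.

From now on, all norms are $L_1(\Omega)$-norms. Suppose that $\|\phi\|=1$, and let $\alpha$ be the infimum of the norms of the liftings of $\phi$ in $W\otimes Z$. Take such a lifting $\psi$ with $\|\psi\|\le2\alpha$. Take also a pointwise lifting $z:\Omega\to Z$ of $\phi$ with $\|z\|\le2$. Then $\psi-z=(Id-\eta U)\zeta$ for some $\zeta:\Omega\to\mathcal R$ with $\|\zeta\|\le4\alpha+4$. Therefore
\[
\|\psi-\zeta\|\le2+\eta\|\zeta\|\le3+4\eta\alpha .
\]
With $\theta$ as in \eqref{correct}, the function $\psi-(Id-\eta U)\theta$ is another lifting of $\phi$ in $W\otimes Z$. So
\[
\alpha\le(1+\eta)\|\psi-\theta\|+\eta\|\psi\|\le60+82\eta\alpha ,
\]
and $\alpha\le102$.
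\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Choose $g_1,\dots,g_N\in\R^n$ with $|g_j|\le2\sqrt n$ and
\[
\frac12|h|\le\frac1N\sum_j|\langle h,g_j\rangle|\le\Big(\frac1N\sum_j\langle h,g_j\rangle^2\Big)^{1/2}\le2|h|\qquad(h\in\R^n).
\]
Independent Gaussian vectors have these properties with high probability, by the Gaussian proof of Dvoretzky's theorem \cite[Chapter 4]{Pis89}. Let $E$ be the space of Lemma \ref{polytope} with $x_j=g_j/\sqrt n$. Let $T:E\to F$ and $S:F\to E$ be contractions.

Apply Lemma \ref{lifting} on $\Omega=\{1,\dots,N\}$, with $W=\{(\langle h,g_j\rangle)_j:h\in\R^n\}$ and $\phi(j)=Tg_j$. We obtain a linear lifting $\widehat T:\R^n\to Z$ of $T$ with
\[
\frac1N\sum_j\|\widehat Tg_j\|\le C\sqrt n .
\]
Identify $Z$ with $\ell_1$ and write $\widehat T=(\langle h_l,\cdot\rangle)_l$. Then $\sum_l|h_l|\le2C\sqrt n$. Thus $T$, regarded as an operator on $\ell_2^n$, has nuclear norm at most $2C\sqrt n$.

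By (F5) and Lemmas \ref{polytope} and \ref{cotype}, we can write $S=uV$, where
\[
\|V:F\to\ell_2^k\|\le1,\qquad\|u:\ell_2^k\to E\|\lesssim1 .
\]
The operator $A=VT$ is a contraction from $E$ to $\ell_2^k$. As an operator on $\ell_2^n$, its singular values add up to at most $2C\sqrt n$. So there is an orthogonal projection $P$ on $\ell_2^k$, of rank at most $\lceil\sqrt n\,\rceil$, with $\|(1-P)A\|_{HS}\lesssim n^{1/4}$. By Lemma \ref{polytope},
\[
|\tr(ST)|\le|\tr(uPA)|+\|u\|_{HS}\|(1-P)A\|_{HS}\lesssim\ell(uP)+n^{1/4}\lesssim n^{1/4}.\qedhere
\]
\end{proof}

\section{Applications}\label{app}

We return to ideals. On a pair of finite dimensional spaces, every ideal norm of bilinear forms lies between the uniform norm and the nuclear norm. Bilinear forms on $E\times F'$ are operators from $E$ to $F$. So Theorems \ref{upper} and \ref{lower} give the following.

\begin{corollary}
There is a pair of $n$-dimensional spaces on which any two ideals of bilinear forms $\U$ and $\mathfrak B$ satisfy $\|\cdot\|_{\U}\lesssim n^{3/8}\|\cdot\|_{\mathfrak B}$. There is no pair for which this holds with an exponent smaller than $3/10$.
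\end{corollary}

Comparing Theorems \ref{lower} and \ref{infinite}, we see that an infinite dimensional partner can bring the two norms closer, by a power of $n$, than any partner of dimension $n$.

\begin{corollary}
We have $r(n,\infty)\lesssim n^{-1/20}\,r(n,n)$.
\end{corollary}

Finally, let $E$ and $F$ be $n$-dimensional spaces. The weak factorization constant $q(E,F)$ is the infimum of $\sum_i\|S_i\|\|T_i\|$ over all decompositions $Id_E=\sum_iS_iT_i$, where $T_i:E\to F$ and $S_i:F\to E$. The \emph{weak distance} of \cite{TJ84} is
\[
wd(E,F)=\max\{q(E,F),q(F,E)\}.
\]

\begin{corollary}\label{weak}
There are $n$-dimensional spaces $E$ and $F$ with $wd(E,F)\gtrsim n^{5/8}$.
\end{corollary}

\begin{proof}
Take traces in $Id_E=\sum_iS_iT_i$ and use \eqref{trace}. This gives $n\le q(E,F)\,\rho(E,F)$. Now apply Theorem \ref{upper}.
\end{proof}

\end{document}
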